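\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\def\tr{{\rm Tr \,}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\gS{{\mathfrak S}}
\def\eF{\epsilon_{\rm F}}
\def\vc{v_{\rm c}}
\def\Pf{P_{\rm f}}

\title{Density functional perturbation theory \\ at an arbitrary degenerate Fermi level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This article deals with the perturbation theory of the reduced Hartree-Fock (rHF) model when the Fermi level is a negative degenerate eigenvalue. Canc\`es and Mourad proved that the ground state is analytic in the potential if the products of the Fermi orbitals are linearly independent and all the occupation numbers at the Fermi level are fractional. We remove both assumptions. The energy, the density and a branch of ground states always have convergent one-sided expansions in a root of the coupling constant, and Wigner's rule holds. Under the first assumption alone, only integer powers occur. This is false in general: we construct a molecule with point nuclei and a unique ground state whose energy contains a term of order $8/3$. We also show that the two assumptions together are necessary and sufficient for the energy to be twice differentiable in the potential.
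\end{abstract}

\section{Introduction}

In linear perturbation theory, degeneracy is no obstacle to convergence. By Rellich's theorem~\cite{Rel69,Kat66}, a multiple eigenvalue of $H+\beta W$ splits into analytic branches. The ground state energy of $N$ non-interacting fermions is therefore given by a convergent power series for small $\beta\ge0$, and by a possibly different one for small $\beta \le 0$.

The counterpart of this theory for Kohn-Sham models is density functional perturbation theory~\cite{Bar87,Gon95}. Its mathematical analysis for the reduced Hartree-Fock (rHF) model is due to Canc\`es and Mourad~\cite{CM14}. When the Fermi level is degenerate, they prove that the ground state is unique and analytic in the potential, under two assumptions recalled in Section~\ref{sec:rHF}: the linear independence~(\ref{LI}) of the products of the Fermi orbitals, and the fractional occupation~(\ref{FO}) of all these orbitals. Palenik and Dunlap~\cite{PD16,PD17} later derived formal expansions for Kohn-Sham models by requiring that the perturbed state depend differentiably on $\beta$. In a numerical study of atoms~\cite{CM18}, Canc\`es and Mourad found coinciding p and d shells at the Fermi level of scandium and titanium, and observed that the ground state cannot be unique if both shells are partially occupied. To our knowledge, no convergence result is available when (\ref{LI}) or (\ref{FO}) fails.

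The aim of this article is to treat the degenerate case with no additional assumption, and to decide whether Rellich's theorem extends to the rHF model. We obtain the following.
\begin{itemize}
\item The energy, the density and a branch of ground states always have convergent expansions in powers of $\beta^{1/q}$ for small $\beta\ge 0$, for some integer $q$. The second-order energy has an explicit variational form, and Wigner's rule holds (Theorem~\ref{th:general}).
\item Under (\ref{LI}) alone, $q=1$. Moreover, (\ref{LI}) is equivalent to the uniqueness of the ground state for all small potentials (Theorem~\ref{th:Rellich}).
\item The energy is twice differentiable in the potential if and only if (\ref{LI}) and (\ref{FO}) both hold. The conclusion of~\cite{CM14} thus fails in every other case (Theorem~\ref{th:converse}).
\item Each of the four combinations of (\ref{LI}), (\ref{FO}) and their negations occurs for a molecule with point nuclei of integer charges. For one of these molecules the energy contains a term $-c\beta^{8/3}$, so that Rellich's theorem does not extend to the rHF model in general (Theorem~\ref{th:examples}).
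\end{itemize}

The proofs in~\cite{CM14} use a chart of a manifold of density matrices of fixed rank, which is not suitable when the rank can change. We reduce the problem instead to a variational inequality for the occupation matrix of the Fermi level. Several tools are borrowed from other fields. The dual formulation uses Moreau's proximal map~\cite{Mor65}, which is familiar in density functional theory~\cite{KETH14}. The normal map is due to Robinson~\cite{Rob92}, and our second-order formula is of a type that is classical in optimization~\cite{BS00}. Puiseux expansions are well known in semidefinite programming, see for instance~\cite{BM23}. The argument excluding fractional powers is a one-sided version of the inverse mapping theorem of Fukui, Kurdyka and Paunescu~\cite{FKP04}.

Section~\ref{sec:rHF} introduces the model, and Section~\ref{sec:reduction} describes the reduction. The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:extensions} discusses other settings, including the case of a vanishing Fermi level. All the proofs are gathered in Section~\ref{sec:proofs}.

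\section{The rHF model with a degenerate Fermi level}
\label{sec:rHF}

We work in the setting of~\cite{CM14}. Functions and operators are real, spin is omitted, and $(\cdot,\cdot)$ is the inner product of $L^2(\R^3)$. The nuclear potential is $V=-\sum_{k=1}^M z_k |\cdot-R_k|^{-1}$ with $z_k\in\N^*$, or its convolution with a smooth, radial, compactly supported probability density. The number $N$ of electrons always satisfies $N\le Z:=\sum_k z_k$.

Let $\cC$ be the Hilbert space of the charge distributions with finite Coulomb energy $\|\rho\|_\cC^2=\iint\rho(x)\rho(y)|x-y|^{-1}dx\,dy$. Its dual is
$$
\cC'=\{v\in L^6(\R^3)\;|\;\nabla v\in (L^2(\R^3))^3\},\qquad \langle u,v\rangle=\frac1{4\pi}\int_{\R^3}\nabla u\cdot\nabla v .
$$
We write $\|\cdot\|$ for the norm of $\cC'$ and $B_\eta$ for its open ball with center $0$ and radius $\eta$. The map $\vc:\rho\mapsto\rho\star|\cdot|^{-1}$ is unitary from $\cC$ to $\cC'$, and $\langle \vc(\rho),u\rangle=\int\rho u$. Let $\gS_{1,1}$ be the Banach space of the trace class operators $\gamma$ such that $|\nabla|\gamma|\nabla|$ is trace class. The map $\gamma\mapsto\rho_\gamma$ giving the density is continuous from $\gS_{1,1}$ to $\cC$. For $W\in\cC'$ we set
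$$
E(\gamma,W)=\tr\Big(-\frac12\Delta\gamma\Big)+\int_{\R^3}\rho_\gamma(V+W)+\frac12\|\rho_\gamma\|_\cC^2
$$
and consider the problem
\begin{equation}\label{eq:min}
\cE(W)=\inf_{\gamma\in\cK_N}E(\gamma,W),\qquad \cK_N=\{\gamma=\gamma^*\in\gS_{1,1}\;|\;0\le\gamma\le1,\ \tr\gamma=N\}.
\end{equation}
Its minimizers are called ground states. We will often use the identity
\begin{equation}\label{eq:convex}
E(\gamma',W)-E(\gamma,W)=\tr\Big(\big(-\tfrac12\Delta+V+W+\vc(\rho_\gamma)\big)(\gamma'-\gamma)\Big)+\frac12\|\rho_{\gamma'}-\rho_\gamma\|_\cC^2 .
\end{equation}

For $W=0$, ground states exist and have a common density $\rho_0$, and each ground state $\gamma_0$ minimizes $\tr(H_0\gamma)$ on $\cK_N$, where $H_0=-\frac12\Delta+V+\vc(\rho_0)$; see~\cite{Sol91} and~\cite[Theorem~1]{CM14}. Let $\epsilon_1\le\epsilon_2\le\dots\le0$ be the min-max levels of $H_0$, and let $\phi_1,\phi_2,\dots$ be orthonormal eigenfunctions for the negative ones. The case $\epsilon_N<\epsilon_{N+1}$ is settled by~\cite[Theorem~5]{CM14}, and we return to the case $\epsilon_N=0$ in Section~\ref{sec:extensions}. Elsewhere we assume that
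\begin{equation}\label{eq:deg}
\eF:=\epsilon_N=\epsilon_{N+1}<0 .
\end{equation}

Let $\Pf$ and $P$ be the spectral projectors of $H_0$ for $(-\infty,\eF)$ and $\{\eF\}$, with ranks $N_{\rm f}$ and $N_{\rm p}$. Then $0<N-N_{\rm f}<N_{\rm p}$. We denote by $\cS$ the space of the symmetric operators on ${\rm Ran}\,P$, extended by zero to $L^2(\R^3)$, with the norm $|X|=(\tr X^2)^{1/2}$. Set
$$
\cF=\{X\in\cS\;|\;0\le X\le1,\ \tr X=N-N_{\rm f}\},\qquad \sigma_X=\vc(\rho_{\Pf+X}-\rho_0).
$$
The ground states for $W=0$ are the operators $\Pf+X$ with $X$ in the compact convex set
$$
\cF_0=\{X\in\cF\;|\;\sigma_X=0\}.
$$
The two assumptions of~\cite{CM14} can be written as
\begin{gather}
\cN:=\{K\in\cS\;|\;\rho_K=0\}=\{0\},\tag{LI}\label{LI}\\
\text{some $X\in\cF_0$ has all its $N_{\rm p}$ eigenvalues in $(0,1)$.}\tag{FO}\label{FO}
\end{gather}
The elements of $\cN$ are traceless. Condition (\ref{LI}) implies that $\cF_0$ is a single point, and it holds whenever $N_{\rm p}\le3$ \cite[Proposition~3]{CM14}. Condition (\ref{FO}) says that $\cF_0$ meets the relative interior of $\cF$. Under both conditions, \cite[Theorem~12]{CM14} states in particular that (\ref{eq:min}) has a unique ground state for small $W$, which is real analytic in $W$, and that Wigner's $(2n+1)$ rule holds.

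\section{Reduction to the Fermi level}
\label{sec:reduction}

\subsection{The linear problem}

For small $v\in\cC'$, let $\Pf(v)$ and $P(v)$ be the spectral projectors of $H_0+v$ that continue $\Pf$ and $P$. The operator $U(v)=P(v)\,(PP(v)P)^{-1/2}$ is an isometry from ${\rm Ran}\,P$ onto ${\rm Ran}\,P(v)$. For $X\in\cS$ we set
\begin{gather*}
A(v)=U(v)^*(H_0+v-\eF)U(v)\in\cS,\\
\gamma(v,X)=\Pf(v)+U(v)XU(v)^*,\qquad \sigma(v,X)=\vc(\rho_{\gamma(v,X)}-\rho_0).
\end{gather*}
Note that $\gamma(v,X)\in\cK_N$ if $X\in\cF$. Let $\Pi:\cS\to\cF$ be the nearest point projection. It is $1$-Lipschitz, and $X=\Pi(Y)$ if and only if $X\in\cF$ and
\begin{equation}\label{eq:proj}
\tr\big((Y-X)(X'-X)\big)\le0\qquad\text{for all }X'\in\cF .
\end{equation}

Let $G$ be the inverse of $H_0-\eF$ on ${\rm Ran}(1-P)$, and for $i\le N_{\rm f}$ let $G_i$ be the inverse of $H_0-\epsilon_i$ on ${\rm Ran}(1-\Pf)$, both extended by zero. We define a bounded self-adjoint operator $\cL_X$ on $\cC'$, affine in $X$, by
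\begin{equation}\label{eq:L}
\frac12\langle v,\cL_Xv\rangle=\sum_{i=1}^{N_{\rm f}}(v\phi_i,G_i\,v\phi_i)+b_X(v),\qquad b_X(v)=\tr(X\,PvGvP).
\end{equation}
Finally, we introduce the concave function
$$
\Lambda(v)=\inf_{\gamma\in\cK_N}\Big\{\tr\big(H_0(\gamma-\gamma_0)\big)+\int_{\R^3}(\rho_\gamma-\rho_0)v\Big\},
$$
which satisfies $\Lambda\le0=\Lambda(0)$.

\begin{lemma}\label{lem:linear}
There exists $\eta>0$ such that $A$, $\gamma$ and $\sigma$ are real analytic in $v\in B_\eta$, with values in $\cS$, $\gS_{1,1}$ and $\cC'$. Their derivatives up to order three are bounded for $v\in B_\eta$ and $X\in\cF$, and the following holds.
\begin{enumerate}
\item For $v\in B_\eta$, the minimizers of $\gamma\mapsto\tr((H_0+v)\gamma)$ on $\cK_N$ are the operators $\gamma(v,X)$ with $X=\Pi(X-A(v))$.
\item For $X\in\cF$ we have $\cL_X\ge0$, and
\begin{gather*}
A(v)=PvP+O(\|v\|^2),\qquad \sigma(v,X)=\sigma_X-\cL_Xv+O(\|v\|^2),\\
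\Lambda(v)=\Lambda_2(v)+O(\|v\|^3),\qquad\text{where}\quad \Lambda_2(v)=\min_{X\in\cF}\Big\{\langle\sigma_X,v\rangle-\frac12\langle v,\cL_Xv\rangle\Big\}.
\end{gather*}
\end{enumerate}
\end{lemma}

\subsection{The self-consistent equations}

\begin{lemma}\label{lem:dual}
For $W\in B_\eta$, problem (\ref{eq:min}) has ground states. They are the operators $\gamma(v,X)$ where $(v,X)\in B_\eta\times\cF$ solves
\begin{equation}\label{eq:scf}
v=W+\sigma(v,X),\qquad X=\Pi(X-A(v)).
\end{equation}
They have a common density $\rho_W$, and $v=v_W:=W+\vc(\rho_W-\rho_0)$. Moreover,
\begin{gather}
\cE(W)=\cE(0)+\int_{\R^3}\rho_0W+\max_{v\in\cC'}\Big\{\Lambda(v)-\frac12\|v-W\|^2\Big\},\label{eq:dual}\\
\|v_W-v_{W'}\|^2+\|\rho_W-\rho_{W'}\|_\cC^2\le\|W-W'\|^2\qquad(W,W'\in B_\eta),\label{eq:Lip}
\end{gather}
and the maximum in (\ref{eq:dual}) is attained only at $v_W$.
\end{lemma}

Replacing $\Lambda$ by $\Lambda_2$ gives a finite-dimensional formula for the energy, uniform in $W$.

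\begin{proposition}\label{prop:cubic}
As $W\to0$ in $\cC'$,
$$
\cE(W)=\cE(0)+\int_{\R^3}\rho_0W-\frac12\|W\|^2+\frac12\min_{X\in\cF}\big\langle W+\sigma_X,(1+\cL_X)^{-1}(W+\sigma_X)\big\rangle+O(\|W\|^3).
$$
\end{proposition}

\subsection{A quadratic error bound}

If $X$ lies on the boundary of $\cF$, a small error on $X$ may produce an error of the same order on the energy. The appropriate variable is $Y=X-A(v)$, which determines $X$ through $X=\Pi(Y)$.

\begin{lemma}\label{lem:Wigner}
There is a constant $C$ with the following property. Let $W\in B_\eta$, let $(v,X)$ solve (\ref{eq:scf}), and set $Y=X-A(v)$. Then, for all $v'\in B_\eta$ and $Y'\in\cS$,
$$
0\le E\big(\gamma(v',\Pi(Y')),W\big)-\cE(W)\le C\big(\|v'-v\|^2+|Y'-Y|^2\big).
$$
\end{lemma}

\section{Perturbation expansions in the degenerate case}
\label{sec:main}

\subsection{Main results}

We consider the potential $\beta W$ with $\beta\ge0$. Negative values of $\beta$ are obtained by changing $W$ into $-W$. Set
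$$
\cT=\{v\in\cC'\;|\;\langle\sigma_X,v\rangle\ge0\text{ for all }X\in\cF\},\qquad \cQ(v)=\max_{X\in\cF_0}\langle v,\cL_Xv\rangle .
$$
The set $\cT$ is a closed convex cone containing all $v$ such that $PvP=0$. The function $\cQ$ is convex and continuous.

\begin{theorem}[general case]\label{th:general}
Assume (\ref{eq:deg}) and let $W\in\cC'$. There exist $q\in\N^*$, $\beta_0>0$ and solutions $(v(\beta),X(\beta))$ of (\ref{eq:scf}) for the potentials $\beta W$, $0\le\beta<\beta_0$, with the following properties.
\begin{enumerate}
\item {\rm Convergent expansions:} the functions $v(\beta)$, $X(\beta)$, $Y(\beta)=X(\beta)-A(v(\beta))$, the ground state $\gamma(v(\beta),X(\beta))$, the density $\rho_{\beta W}$ and the energy $\cE(\beta W)$ are sums of power series in $\beta^{1/q}$. These series converge normally in $\cC'$, $\cS$, $\cS$, $\gS_{1,1}$, $\cC$ and $\R$ respectively.
\item {\rm Leading terms:} we have
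\begin{align*}
\cE(\beta W)&=\cE(0)+\beta\int_{\R^3}\rho_0W+\beta^2\cE_W^{(2)}+O(\beta^{2+1/q}),\\
\rho_{\beta W}&=\rho_0+\beta\,\vc^{-1}(v_W^{(1)}-W)+O(\beta^{1+1/q}),
\end{align*}
where $v_W^{(1)}$ is the unique minimizer in the formula
\begin{equation}\label{eq:E2}
\cE_W^{(2)}=-\frac12\min_{v\in\cT}\big\{\cQ(v)+\|v-W\|^2\big\}.
\end{equation}
\item {\rm Wigner's rule:} for $r>0$, let $v_{<r}(\beta)$ and $Y_{<r}(\beta)$ be the sums of the terms of $v(\beta)$ and $Y(\beta)$ with exponents less than $r$. Then
$$
0\le E\Big(\gamma\big(v_{<r}(\beta),\Pi(Y_{<r}(\beta))\big),\beta W\Big)-\cE(\beta W)=O(\beta^{2r}).
$$
\end{enumerate}
\end{theorem}

Fix $X_0\in\cF_0$. Since $1+\cL_{X_0}$ is invertible, the analytic implicit function theorem shows that the first equation in (\ref{eq:scf}) has a unique small solution $\widehat v(X,W)$ for $(X,W)$ close to $(X_0,0)$ in $\cS\times\cC'$, and that $\widehat v$ is real analytic. For $(Y,W)$ close to $(X_0,0)$, we set
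\begin{equation}\label{eq:Phi}
B(X,W)=A(\widehat v(X,W)),\qquad \Phi(Y,W)=B(\Pi(Y),W)+Y-\Pi(Y).
\end{equation}
Near $(v,X,W)=(0,X_0,0)$, system (\ref{eq:scf}) is equivalent to $\Phi(Y,W)=0$, through the relations $Y=X-A(v)$, $X=\Pi(Y)$ and $v=\widehat v(X,W)$.

\begin{theorem}[Rellich's theorem for the rHF model]\label{th:Rellich}
Assume (\ref{eq:deg}). The ground state $\gamma_W$ is unique for all $W$ in a neighborhood of $0$ if and only if (\ref{LI}) holds. In this case:
\begin{enumerate}
\item the map $W\mapsto\gamma_W\in\gS_{1,1}$ is Lipschitz near $0$;
\item for every $W\in\cC'$, Theorem~\ref{th:general} holds with $q=1$. In particular, for $0\le\beta<\beta_0$,
$$
\gamma_{\beta W}=\gamma_0+\sum_{k\ge1}\beta^k\gamma_W^{(k)},\qquad \cE(\beta W)=\cE(0)+\sum_{k\ge1}\beta^k\cE_W^{(k)},
$$
and the terms of $v(\beta)$ and $Y(\beta)$ up to order $n$ give the energy up to order $2n+1$;
\item the coefficients of $Y(\beta)=\sum_{k\ge0}\beta^kY^{(k)}$ are determined recursively: $Y^{(0)}=X_0$, and for $k\ge1$, $Y^{(k)}$ is the only element of $\cS$ such that
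$$
\Phi\big(Y^{(0)}+\dots+\beta^kY^{(k)},\beta W\big)=O(\beta^{k+1})\qquad\text{as }\beta\downarrow0 .
$$
\end{enumerate}
\end{theorem}

The next result shows that the assumptions of~\cite{CM14} are exactly those under which the response to first order is linear in $W$.

\begin{theorem}[characterization of the analytic case]\label{th:converse}
Assume (\ref{eq:deg}). The following statements are equivalent:
\begin{enumerate}
\item[(a)] conditions (\ref{LI}) and (\ref{FO}) hold;
\item[(b)] near $W=0$, the ground state is unique and is a real analytic function of $W$;
\item[(c)] the function $\cE$ is twice Fr\'echet differentiable at $0$;
\item[(d)] the map $W\mapsto\cE_W^{(2)}$ is a quadratic form on $\cC'$.
\end{enumerate}
\end{theorem}

\subsection{Molecular systems realizing the different cases}

\begin{theorem}\label{th:examples}
Each of the following situations occurs for a system of five collinear point nuclei with positive integer charges, such that $Z>N$ and (\ref{eq:deg}) holds.
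\begin{enumerate}
\item $N=3$, $N_{\rm p}=2$, and (\ref{LI}) and (\ref{FO}) hold.
\item $N=3$, $N_{\rm p}=3$, (\ref{LI}) holds and (\ref{FO}) fails.
\item $N=18$, $N_{\rm p}=4$, (\ref{FO}) holds, (\ref{LI}) fails, and the unperturbed ground state is not unique.
\item $N=18$, $N_{\rm p}=4$, (\ref{LI}) and (\ref{FO}) fail, and the unperturbed ground state is unique and is an orthogonal projector. Moreover, there exist $W\in\cC'$ and $c>0$ such that, as $\beta\downarrow0$,
\begin{equation}\label{eq:83}
\cE(\beta W)=\cE(0)+\beta\int_{\R^3}\rho_0W+\beta^2\cE_W^{(2)}-c\,\beta^{8/3}+o(\beta^{8/3}).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite[Remark~13]{CM14}, the existence of a system satisfying (\ref{LI}) and (\ref{FO}) rests on numerical evidence. The first example proves that such systems exist. The third one shows that the bound $N_{\rm p}\le3$ in the uniqueness criterion~\cite[Proposition~3]{CM14} is optimal. Its mechanism is the same as the one pointed out for p and d shells in~\cite{CM18}.
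\end{remark}

\begin{remark}
A term $|\beta|^{4/3}$ is exhibited in~\cite[Remark~14]{CM14} for a toy functional violating (\ref{FO}). By Theorems~\ref{th:general} and~\ref{th:Rellich}, the rHF energy never contains a fractional power below $2$, and the failure of (\ref{FO}) alone never creates a fractional power.
\end{remark}

\section{Other settings}
\label{sec:extensions}

The condition $\eF<0$ cannot be removed, because ground states then cease to exist.

\begin{proposition}\label{prop:singular}
If $\epsilon_N=0$, there exists $W\in\cC'$ such that (\ref{eq:min}) has no ground state for the potential $\beta W$, for all sufficiently small $\beta>0$.
\end{proposition}

We close with some comments on the scope of the results.
\begin{itemize}
\item The proofs of Theorems~\ref{th:general}, \ref{th:Rellich} and~\ref{th:converse} use neither the integrality of $N-N_{\rm f}\in(0,N_{\rm p})$ nor the value of the positive constant in front of the Coulomb term. They therefore apply to the spin-unpolarized model of~\cite{CM18}. If the p--d degeneracy computed there for scandium and titanium is exact, then the second-order energy of these atoms is not a quadratic form in $W$.
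\item Allowing complex density matrices changes neither the energies nor the densities, since the real part of an admissible density matrix is admissible and has the same energy.
\item The systems of Theorem~\ref{th:examples} are highly charged ions, and we do not know whether (\ref{eq:83}) can occur for a neutral molecule. We have no bound on $q$, and we do not claim that fractional powers appear whenever (\ref{LI}) fails. Our arguments rely on convexity and do not cover exchange-correlation terms.
\end{itemize}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:linear}}

The H\"older and Sobolev inequalities give $\|v\phi\|_{L^2}\le C\|v\|\,\|\phi\|_{H^1}$. Fix a contour around $\epsilon_1,\dots,\epsilon_{N_{\rm f}}$ and another one around $\eF$. For small $v$, the Neumann series of $(z-H_0-v)^{-1}$ converges uniformly on them, in the space of bounded operators from $L^2$ to $H^2$. The rest of the spectrum of $H_0+v$ stays above these two groups of eigenvalues~\cite[Section~6.4]{CM14}. Hence $U(v)$ and $U_{\rm f}(v)=\Pf(v)(\Pf\Pf(v)\Pf)^{-1/2}$ are analytic families of maps from finite-dimensional spaces into $H^2$. As $\Pf(v)=U_{\rm f}(v)U_{\rm f}(v)^*$, the assertions on analyticity and boundedness follow if $\eta$ is small.

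Since $N_{\rm f}<N<N_{\rm f}+N_{\rm p}$, the Aufbau principle shows that the minimizers in statement~1 are the $\gamma(v,X)$ for which $X$ minimizes $\tr(A(v)X)$ on $\cF$. By (\ref{eq:proj}), this means that $X=\Pi(X-A(v))$.

The first order of the Neumann series gives, in $H^2$,
\begin{equation}\label{eq:frames}
U_{\rm f}(v)\phi_i=\phi_i-G_iv\phi_i+O(\|v\|^2),\qquad U(v)=P-GvP+O(\|v\|^2).
\end{equation}
As $U_{\rm f}(v)\phi_i$ is normalized, $(H_0-\epsilon_i)\phi_i=0$ and $(H_0-\eF)P=0$, the remainders in (\ref{eq:frames}) only contribute at third order to
\begin{align*}
\tr\big((H_0+v)\Pf(v)\big)&=\sum_{i\le N_{\rm f}}\big(\epsilon_i+(\phi_i,v\phi_i)-(v\phi_i,G_iv\phi_i)\big)+O(\|v\|^3),\\
A(v)&=PvP-PvGvP+O(\|v\|^3).
\end{align*}
Together with statement~1, this gives the expansion of $\Lambda$. It also follows from (\ref{eq:frames}) that, for $u\in\cC'$,
$$
\langle\sigma(v,X)-\sigma_X,u\rangle=-2\sum_{i\le N_{\rm f}}(u\phi_i,G_iv\phi_i)-2\,\tr(XPuGvP)+O(\|u\|\|v\|^2),
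$$
which is the expansion of $\sigma$. Lastly, with $P_{\rm u}=1-\Pf-P$,
$$
\frac12\langle v,\cL_Xv\rangle=\sum_{i\le N_{\rm f}}\Big((v\phi_i,P_{\rm u}G_iv\phi_i)+\frac{(v\phi_i,(P-X)v\phi_i)}{\eF-\epsilon_i}\Big)+\tr(XPvP_{\rm u}GvP),
$$
and each term is non-negative if $X\in\cF$.

\subsection{Proof of Lemma~\ref{lem:dual}}

Let $\gamma\in\cK_N$ and $s=\vc(\rho_\gamma-\rho_0)$. By (\ref{eq:convex}), for every $v\in\cC'$,
\begin{align}
E(\gamma,W)-\cE(0)-\int_{\R^3}\rho_0W&=\tr\big(H_0(\gamma-\gamma_0)\big)+\langle s,v\rangle-\frac12\|v-W\|^2+\frac12\|v-W-s\|^2\nonumber\\
&\ge\Lambda(v)-\frac12\|v-W\|^2 .\label{eq:weak}
\end{align}
Equality holds if and only if $\gamma$ minimizes $\tr((H_0+v)\gamma)$ on $\cK_N$ and $v=W+s$.

The function $\Lambda$ is concave and upper semicontinuous. Hence the right-hand side of (\ref{eq:weak}) has a unique maximizer $v_W$, characterized by $v_W-W\in\partial\Lambda(v_W)$, where $\partial\Lambda$ is the superdifferential. The monotonicity of $-\partial\Lambda$ yields
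\begin{equation}\label{eq:firm}
\|v_W-v_{W'}\|^2+\|(v_W-W)-(v_{W'}-W')\|^2\le\|W-W'\|^2 .
\end{equation}
Since $v_0=0$, we have $\|v_W\|\le\|W\|<\eta$.

For $v\in B_\eta$, let $\Sigma(v)$ be the set of the $\sigma(v,X)$ such that $X$ minimizes $\tr(A(v)X)$ on $\cF$. It is a compact convex subset of $\partial\Lambda(v)$, and we claim that it is equal to $\partial\Lambda(v)$. Let $s\in\partial\Lambda(v)$ and $u\in\cC'$. For small $t>0$, choose $\sigma(v+tu,X_t)\in\Sigma(v+tu)$. By monotonicity, $\langle s,u\rangle\ge\langle\sigma(v+tu,X_t),u\rangle$. Letting $t\to0$ along a sequence for which $X_t$ converges, we get $\langle s,u\rangle\ge\min_{s'\in\Sigma(v)}\langle s',u\rangle$. As $u$ is arbitrary, $s\in\Sigma(v)$.

Thus (\ref{eq:scf}) has a solution with $v=v_W$, and equality holds in (\ref{eq:weak}) for the corresponding state. This proves the existence of a ground state and (\ref{eq:dual}). The description of all the ground states is the equality case of (\ref{eq:weak}), and (\ref{eq:Lip}) is (\ref{eq:firm}).

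\subsection{Proof of Proposition~\ref{prop:cubic}}

The function $\Lambda_2$ is concave and continuous, and $\Lambda_2\le0=\Lambda_2(0)$, as one sees by taking $X\in\cF_0$. As above, the maximizer of $\Lambda_2(v)-\frac12\|v-W\|^2$ has norm at most $\|W\|$. Replacing $\Lambda$ by $\Lambda_2$ in (\ref{eq:dual}) therefore changes the maximum by $O(\|W\|^3)$. The function
$$
(v,X)\mapsto\langle W+\sigma_X,v\rangle-\frac12\langle v,(1+\cL_X)v\rangle-\frac12\|W\|^2
$$
is continuous, concave in $v$ and affine in $X$, and $\cF$ is compact. By the minimax theorem~\cite{Sio58}, we may maximize in $v$ first, which gives the result.

\subsection{Proof of Lemma~\ref{lem:Wigner}}

Let $X'=\Pi(Y')$, so that $|X'-X|\le|Y'-Y|$. Set $g(u,\widetilde X)=\tr((H_0+v)\gamma(u,\widetilde X))$. By (\ref{eq:convex}), the difference to be estimated is
$$
g(v',X')-g(v,X)+\frac12\|\sigma(v',X')-\sigma(v,X)\|^2 .
$$
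The last term satisfies the required bound because $\sigma$ is Lipschitz. The function $g(\cdot,X)$ is minimal at $v$, so that its derivative vanishes there. Hence
$$
g(v',X')-g(v,X')=O\big(\|v'-v\|^2+\|v'-v\|\,|X'-X|\big).
$$
Finally, (\ref{eq:proj}) gives $\tr((Y'-X')(X'-X))\ge0$, and therefore
\begin{align*}
g(v,X')-g(v,X)&=\tr\big((X-Y)(X'-X)\big)\\
&\le\tr\big((Y'-Y)(X'-X)\big)-|X'-X|^2\le|Y'-Y|^2 .
\end{align*}

\subsection{Proof of Theorem~\ref{th:general}}

\noindent{\bf Step 1:} proof of statements 1 and 3.

\medskip\noindent
Take $\beta_n\downarrow0$ and solutions $(v_n,X_n)$ of (\ref{eq:scf}) for the potentials $\beta_nW$. Then $v_n\to0$, and a subsequence of $(X_n)$ converges to some $X_0$. The first equation in (\ref{eq:scf}) shows that $X_0\in\cF_0$. Define $\widehat v$ and $B$ near $(X_0,0)$ as in (\ref{eq:Phi}). In a small neighborhood of $(0,X_0)$ in $\R\times\cS$, consider the set
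$$
\{(\beta,X)\;|\;\beta>0,\ X=\Pi(X-B(X,\beta W))\}.
$$
The graph of $\Pi$ is semialgebraic, by (\ref{eq:proj}) and the Tarski-Seidenberg theorem, and $B$ is analytic. This set is therefore semianalytic, and $(0,X_0)$ belongs to its closure.

We use the curve selection lemma~\cite{Loj65}: if $p$ is in the closure of a semianalytic set, there is a real analytic curve $c$, defined near $0$, such that $c(0)=p$ and $c(s)$ belongs to the set for small $s>0$. The first component of the curve has the form $s^qu(s)$ with $q\in\N^*$ and $u(0)>0$. After an analytic change of parameter, the curve reads $s\mapsto(s^q,\widetilde X(s))$. For small $s\ge0$, the pair $(\widehat v(\widetilde X(s),s^qW),\widetilde X(s))$ solves (\ref{eq:scf}) for the potential $s^qW$, and it is analytic in $s$. All the quantities in statement~1 are analytic functions of this pair and of $s$. This proves statement~1, and statement~3 follows from Lemma~\ref{lem:Wigner}.

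\medskip\noindent{\bf Step 2:} proof of statement 2.

\medskip\noindent
We have $\|v_{\beta W}\|\le\beta\|W\|$, and the maximum in (\ref{eq:dual}) lies between $-\frac12\|W\|^2$ and $0$. By Step~1, there are thus $v^{(1)}\in\cC'$ and $\cE^{(2)}\in\R$ such that
\begin{gather*}
v_{\beta W}=\beta v^{(1)}+O(\beta^{1+1/q}),\\
\Lambda(v_{\beta W})-\frac12\|v_{\beta W}-\beta W\|^2=\beta^2\cE^{(2)}+O(\beta^{2+1/q}).
\end{gather*}
In particular $\Lambda_2(v_{\beta W})=O(\beta^2)$. Since $\Lambda_2(v)\le\langle\sigma_X,v\rangle$ for all $X\in\cF$, it follows that $v^{(1)}\in\cT$. Since $\Lambda_2\le-\frac12\cQ$, we also get
$$
\cE^{(2)}\le-\frac12\big(\cQ(v^{(1)})+\|v^{(1)}-W\|^2\big).
$$
Conversely, let $v\in\cT$ and $u\in\cC'$. Using $\beta v+\beta^2u$ as a test function in (\ref{eq:dual}), and discarding the non-negative term $\beta\langle\sigma_X,v\rangle$ in $\Lambda_2$, we obtain
$$
\cE^{(2)}\ge\min_{X\in\cF}\Big\{\langle\sigma_X,u\rangle-\frac12\langle v,\cL_Xv\rangle\Big\}-\frac12\|v-W\|^2 .
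$$
By the minimax theorem, the supremum over $u$ of the first term is the minimum of $-\frac12\langle v,\cL_Xv\rangle$ under the constraint $\sigma_X=0$, that is $-\frac12\cQ(v)$. This proves (\ref{eq:E2}) and shows that $v^{(1)}$ is a minimizer. It is the only one, by strict convexity.

\subsection{Proof of Theorem~\ref{th:Rellich}}

\noindent{\bf Step 1:} necessity of (\ref{LI}).

\medskip\noindent
Let $X_0\in\cF_0$ and $X_t=(1-t)X_0+t\frac{N-N_{\rm f}}{N_{\rm p}}P$. For $0<t\le1$, $X_t$ is in the relative interior of $\cF$, and $W_t=-\sigma_{X_t}$ tends to $0$ with $t$. For every small enough $K\in\cN$, the pair $(0,X_t+K)$ solves (\ref{eq:scf}) for the potential $W_t$. If $\cN\ne\{0\}$, uniqueness therefore fails for arbitrarily small potentials.

\medskip\noindent{\bf Step 2:} a two-sided estimate on $\Phi$, and statement 1.

\medskip\noindent
From now on we assume (\ref{LI}), so that $\cF_0=\{X_0\}$. By Lemma~\ref{lem:linear}, for $K\in\cS$,
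$$
\tr\big(K\,\partial_XB(X_0,0)K\big)=\big\langle\vc(\rho_K),(1+\cL_{X_0})^{-1}\vc(\rho_K)\big\rangle .
$$
This quadratic form is positive definite. By continuity, there is $c>0$ such that
$$
\tr\big((B(X,W)-B(X',W))(X-X')\big)\ge c|X-X'|^2
$$
for $X,X'$ close to $X_0$ and $W$ small. Let $Y,Y'$ be close to $X_0$, and set $X=\Pi(Y)$, $X'=\Pi(Y')$ and $\delta=\Phi(Y,W)-\Phi(Y',W)$. By (\ref{eq:proj}), the inner product of $(Y-X)-(Y'-X')$ with $X-X'$ is non-negative. Hence $\tr(\delta(X-X'))\ge c|X-X'|^2$, so that $|X-X'|\le|\delta|/c$. Inserting this bound in
$$
Y-Y'=\delta+(X-X')-\big(B(X,W)-B(X',W)\big),
$$
and recalling that $\Phi$ is Lipschitz, we find
\begin{equation}\label{eq:bilip}
C^{-1}|Y-Y'|\le|\Phi(Y,W)-\Phi(Y',W)|\le C|Y-Y'| .
\end{equation}
By compactness of $\cF$, all the solutions of (\ref{eq:scf}) tend to $(0,X_0)$ as $W\to0$. For small $W$ they thus correspond to zeros of $\Phi(\cdot,W)$ close to $X_0$. By (\ref{eq:bilip}), there is only one such zero $Y_W$, and
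$$
|Y_W-Y_{W'}|\le C|\Phi(Y_W,W')-\Phi(Y_W,W)|\le C'\|W-W'\| .
$$
This proves uniqueness and statement~1.

\medskip\noindent{\bf Step 3:} if $\beta\mapsto\widetilde Y(\beta)\in\cS$ is analytic near $0$, then $\Pi(\widetilde Y(\beta))$ coincides for small $\beta\ge0$ with a function that is analytic near $0$.

\medskip\noindent
By Rellich's theorem~\cite{Rel69}, $\widetilde Y(\beta)=\sum_iy_i(\beta)|e_i(\beta)\rangle\langle e_i(\beta)|$, with analytic eigenvalues and analytic orthonormal eigenvectors. Then $\Pi(\widetilde Y)=\sum_ix_i|e_i\rangle\langle e_i|$, where $x$ is the projection of $y$ on the polytope $\{x\in[0,1]^{N_{\rm p}}\,|\,\sum_ix_i=N-N_{\rm f}\}$. Indeed, the diagonal of any element of $\cF$ in the basis $(e_i)$ belongs to this polytope, so that (\ref{eq:proj}) is satisfied. The projection on a polytope is affine on each of finitely many polyhedra covering the space. An analytic function has a constant sign for small $\beta>0$, so that $y(\beta)$ stays in one of these polyhedra. The claim follows.

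\medskip\noindent{\bf Step 4:} proof of statements 2 and 3.

\medskip\noindent
Suppose that the expansion of $Y(\beta)$ given by Theorem~\ref{th:general} contains a non-zero term with a non-integer exponent, and let $r$ be the smallest such exponent. Then $Y_{<r}$ is a polynomial in $\beta$. Since $\Phi(Y(\beta),\beta W)=0$, estimate (\ref{eq:bilip}) shows that
$$
c\beta^r\le|\Phi(Y_{<r}(\beta),\beta W)|\le C\beta^r
$$
for small $\beta>0$, with $c>0$. But by Step~3, $\Phi(Y_{<r}(\beta),\beta W)$ is the restriction of an analytic function of $\beta$. Its order of vanishing is an integer or is infinite, which is a contradiction.

Hence $Y(\beta)$ is a convergent power series in $\beta$. By Step~3, so is $X(\beta)=\Pi(Y(\beta))$, and then so are $v(\beta)=\widehat v(X(\beta),\beta W)$ and the other quantities. Wigner's rule with $r=n+1$ gives an error $O(\beta^{2n+2})$. Finally, by (\ref{eq:bilip}), a polynomial $\widetilde Y$ with $\widetilde Y(0)=X_0$ satisfies $\Phi(\widetilde Y(\beta),\beta W)=O(\beta^{k+1})$ if and only if $\widetilde Y(\beta)-Y(\beta)=O(\beta^{k+1})$. This is statement~3.

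\subsection{Oscillating potentials}

An element $K$ of $\cN$ is invisible at first order, since $\tr(KPvP)=\int\rho_Kv=0$. The next lemma shows that it is detected at second order by the forms $b_K$ in (\ref{eq:L}), and that these forms can be made to cancel. We set $|b(v)|=\max\{|b_K(v)|\;|\;K\in\cN,\ |K|\le1\}$.

\begin{lemma}\label{lem:osc}
Assume that $\cN\neq\{0\}$. For every $\delta>0$, there exist $v,v'\in\cC'$ such that
$$
PvP=Pv'P=0\qquad\text{and}\qquad|b(v+v')|+|b(v-v')|<\delta\,|b(v)| .
$$
\end{lemma}

\begin{proof}
Let $\Omega=\R^3\setminus\{R_1,\dots,R_M\}$. The density $\rho_0$ is a finite sum of products of eigenfunctions of $H_0$. By elliptic regularity and bootstrapping, $\vc(\rho_0)$ and the $\phi_i$ are smooth on $\Omega$. An element $K\in\cN$ has the symmetric kernel
$$
K(x,y)=\sum_{i,j}K_{ij}\phi_i(x)\phi_j(y),\qquad N_{\rm f}<i,j\le N_{\rm f}+N_{\rm p},
$$
which vanishes for $x=y$. For each $x$, the function $K(x,\cdot)$ solves $(H_0-\eF)u=0$. By strong unique continuation~\cite{Aro57}, a non-zero solution cannot vanish to infinite order at a point of the connected open set $\Omega$. There is thus a smallest integer $k\ge1$ such that, for some $K\in\cN$ and some $x\in\Omega$, a derivative of order $k$ of $K(x,\cdot)$ is non-zero at $x$. For all $K\in\cN$ we have, locally uniformly in $x\in\Omega$,
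$$
K(x,x+z)=p_K(x,z)+O(|z|^{k+1}),
$$
where $p_K(x,\cdot)$ is a homogeneous polynomial of degree $k$ whose coefficients are smooth in $x$. The lowest order of the equation shows that $p_K(x,\cdot)$ is harmonic. The symmetry of $K$ gives $p_K(x,z)=p_K(x,-z)$, so that $k$ is even. We fix $\chi\in C_{\rm c}^\infty(\Omega)$ and $\xi_1\ne0$ such that
$$
s_K(\xi):=|\xi|^{-2k-2}\int_\Omega\chi(x)^2p_K(x,\xi)\,dx
$$
is non-zero at $\xi_1$ for at least one $K\in\cN$.

We next compute the action of $G$ on oscillating functions. For $\xi\ne0$ and large $t$,
$$
e^{-it\xi\cdot x}(H_0-\eF)e^{it\xi\cdot x}=\frac{t^2|\xi|^2}2-T,\qquad T=it\,\xi\cdot\nabla-(H_0-\eF).
$$
For $a\in C_{\rm c}^\infty(\Omega)$, let $a_t=\sum_{n=0}^{k+2}\big(\frac2{t^2|\xi|^2}\big)^{n+1}T^na$. Then $(H_0-\eF)(e^{it\xi\cdot x}a_t)=e^{it\xi\cdot x}a+O(t^{-k-3})$ in $L^2$. We have $G(H_0-\eF)=1-P$, and $P(e^{it\xi\cdot x}a_t)=O(t^{-\infty})$ by integration by parts. Hence, in $L^2$,
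\begin{equation}\label{eq:WKB}
G(e^{it\xi\cdot x}a)=e^{it\xi\cdot x}\sum_{l=0}^kt^{-2-l}D_la+O(t^{-k-3}).
\end{equation}
Here $D_l$ is a differential operator of order $l$ with smooth coefficients on $\Omega$. Its principal part is $(2/|\xi|^2)^{l+1}(i\xi\cdot\nabla)^l$ plus constant coefficient terms containing a factor $\Delta$. The quantity
$$
\sum_{i,j}K_{ij}\,\phi_i(x)\,D_l(\chi\phi_j)(x)=D_l\big(\chi K(x,\cdot)\big)(x)
$$
vanishes for $l<k$. For $l=k$ it equals $(2/|\xi|^2)^{k+1}i^kk!\,\chi(x)p_K(x,\xi)$, because $p_K(x,\cdot)$ is harmonic.

Now let $\xi_1,\dots,\xi_J$ be non-zero vectors with distinct lengths, let $\alpha_1,\dots,\alpha_J$ be real numbers, and set $u_t=\chi\sum_j\alpha_j\cos(t\xi_j\cdot x)$. We insert (\ref{eq:WKB}) in $b_K(u_t)=\sum_{i,j}K_{ij}(u_t\phi_i,Gu_t\phi_j)$. The integrals in which the phases do not cancel are $O(t^{-\infty})$, and we are left with
\begin{equation}\label{eq:symbol}
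b_K(u_t)=(-1)^{k/2}2^kk!\;t^{-k-2}\sum_{j=1}^J\alpha_j^2s_K(\xi_j)+O(t^{-k-3}).
\end{equation}

Each $s_K$ has zero mean on the unit sphere, so that $s_K\ge0$ implies $s_K=0$. The convex cone generated in the dual of $\cN$ by the functionals $K\mapsto s_K(\xi)$, $\xi\ne0$, is therefore a linear subspace. Consequently, there exist $\xi_2,\dots,\xi_J$ and $\alpha_2,\dots,\alpha_J$ such that
$$
s_K(\xi_1)+\sum_{j\ge2}\alpha_j^2s_K(\xi_j)=0\qquad\text{for all }K\in\cN .
$$
By homogeneity, we can make the lengths $|\xi_j|$ distinct. Set $v_t=\chi\cos(t\xi_1\cdot x)$ and $v_t'=\chi\sum_{j\ge2}\alpha_j\cos(t\xi_j\cdot x)$. By (\ref{eq:symbol}), $|b(v_t)|\ge ct^{-k-2}$ with $c>0$, while $|b(v_t\pm v_t')|=O(t^{-k-3})$.

Finally, $Pv_tP$ and $Pv_t'P$ are $O(t^{-\infty})$. Since the map $v\mapsto PvP$ has finite rank, we can make them vanish by adding to $v_t$ and $v_t'$ corrections that are $O(t^{-\infty})$ in $\cC'$. As $\|v_t\|+\|v_t'\|=O(t)$, the estimates on $b$ are preserved. It remains to take $t$ large.
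\end{proof}

\subsection{Proof of Theorem~\ref{th:converse}}

The implication (a)$\Rightarrow$(b) is part of~\cite[Theorem~12]{CM14}. It can also be read from (\ref{eq:bilip}): under (\ref{FO}), $\Pi$ is affine near $X_0$, so that $\Phi$ is analytic with $\partial_Y\Phi(X_0,0)$ invertible. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate.

Assume (d). By (\ref{eq:E2}), $W\mapsto-\cE_W^{(2)}$ is the Moreau envelope of the convex function equal to $\frac12\cQ$ on $\cT$ and to $+\infty$ elsewhere. It is therefore differentiable, with gradient $W-v_W^{(1)}$~\cite{Mor65}. Hence $W\mapsto v_W^{(1)}$ is linear. Its range is $\cT$, because any $v\in\cT$ equals $v_W^{(1)}$ for $W=v+s$, where $s$ is a subgradient of $\frac12\cQ$ at $v$. Moreover, $\cQ(v_W^{(1)})=-2\cE_W^{(2)}-\|v_W^{(1)}-W\|^2$ is a quadratic form in $W$. We conclude that $\cT$ is a linear subspace, on which $\cQ$ satisfies the parallelogram law.

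Suppose that (\ref{FO}) fails, and let $X_0\in\cF_0$. The affine space $X_0+\cN$ does not meet the relative interior of $\cF$. By the separation theorem, there is $S\in\cS$, orthogonal to $\cN$, such that $\tr(S(X-X_0))\ge0$ for all $X\in\cF$, with strict inequality for some $X$. The range of $v\mapsto PvP$ is $\cN^\perp$, since $\tr(KPvP)=\int\rho_Kv$. Thus $S=PvP$ for some $v\in\cC'$, and $\langle\sigma_X,v\rangle=\tr(S(X-X_0))$. Then $v\in\cT$ and $-v\notin\cT$, which is a contradiction.

So (\ref{FO}) holds, and we may take $X_0$ in the relative interior of $\cF$. Then $\cF_0-X_0$ is a compact neighborhood of $0$ in $\cN$, and the function
$$
h(v):=\cQ(v)-\langle v,\cL_{X_0}v\rangle=2\max_{K\in\cF_0-X_0}b_K(v)
$$
satisfies $c|b(v)|\le h(v)\le C|b(v)|$ for some $c>0$. It also obeys the parallelogram law on $\cT$, so that
$$
h(v+v')+h(v-v')=2h(v)+2h(v')\ge2h(v)\qquad\text{for all }v,v'\in\cT .
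$$
If $\cN\ne\{0\}$, this contradicts Lemma~\ref{lem:osc}. Hence (\ref{LI}) holds.

\subsection{Proof of Theorem~\ref{th:examples}}

We first produce an isolated crossing of two levels of a one-electron Hamiltonian, and then follow the rHF ground state through this crossing.

\medskip\noindent{\bf Step 1:} two crossings in a hydrogen shell.

\medskip\noindent
Let $e=(0,0,1)$, and let $(r,\vartheta,\omega)$ be the spherical coordinates with axis $e$. For positive parameters $\lambda$, $s$ and $\tau$, set
$$
c_s=|\cdot-se|^{-1}+|\cdot+se|^{-1},\qquad V_\tau=-|\cdot|^{-1}-\lambda(c_s+c_{s'}),\qquad s'=(2\tau/s^2)^{1/3}.
$$
The potential $V_\tau$ is invariant under the group $O(2)\times\{\pm1\}$, whose second factor acts by $x_3\mapsto-x_3$. States are classified by the modulus $|m|$ of their azimuthal number and by their parity in $x_3$.

Let $\cH_n$ be the eigenspace of $-\frac12\Delta-|\cdot|^{-1}$ for the eigenvalue $-1/(2n^2)$. For a normalized $\psi\in\cH_n$, the function $\psi^2$ is Lipschitz and decays exponentially. Hence $\Psi=\vc(\psi^2)$ is of class $C^2$. We have $\Psi(0)=n^{-2}$ and $(\psi,c_s\psi)=\Psi(se)+\Psi(-se)$. Taylor's formula at $0$ and the multipole expansion at infinity give, as $s\to0$,
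$$
(\psi,c_s\psi)=\frac2{n^2}-s^2(\psi,T_{\rm in}\psi)+o(s^2),\qquad(\psi,c_{s'}\psi)=\frac2{s'}+\frac{s^2}\tau(\psi,T_{\rm out}\psi)+o(s^2).
$$
Here, with $\mathsf P_2=\frac12(3\cos^2\vartheta-1)$, the symmetric operators $T_{\rm in}$ and $T_{\rm out}$ on $\cH_n$ are defined by
$$
(\psi,T_{\rm in}\psi)=\frac{4\pi}3\psi(0)^2-2\;{\rm p.v.}\!\int_{\R^3}\psi^2\,r^{-3}\mathsf P_2,\qquad(\psi,T_{\rm out}\psi)=\int_{\R^3}\psi^2\,r^2\mathsf P_2 .
$$
Up to a scalar, the compression of $-(c_s+c_{s'})$ to $\cH_n$ is thus $s^2\tau^{-1}(T(\tau)+o(1))$, locally uniformly in $\tau>0$, where $T(\tau)=\tau T_{\rm in}-T_{\rm out}$.

We compute $T(\tau)$ in the usual basis $R_{nl}Y_l^m$. The standard hydrogenic formulas~\cite{BS57} are
\begin{gather*}
|\psi_{n00}(0)|^2=\frac1{\pi n^3},\qquad\langle r^{-3}\rangle_{l}=\frac1{n^3l(l+\frac12)(l+1)}\quad(l\ge1),\\
\langle r^2\rangle_l=\frac{n^2}2\big(5n^2+1-3l(l+1)\big),\qquad\langle\mathsf P_2\rangle_{lm}=\frac{l(l+1)-3m^2}{(2l-1)(2l+3)} .
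\end{gather*}
The only possible off-diagonal entries connect $(l,m)$ and $(l+2,m)$. For $n=4$, direct integration shows that the radial integrals of $r^{-3}$ vanish for $l=0,1$, while those of $r^2$ are $240\sqrt5$ and $80\sqrt{21}$. The angular factors are $1/\sqrt5$, $9/(5\sqrt{21})$ and $3\sqrt6/(5\sqrt{21})$ for $(l,|m|)=(0,0)$, $(1,0)$ and $(1,1)$. Their signs play no role.

For $n=2$, the eigenvalues of $T(\tau)$ are
$$
\frac\tau6\quad(2{\rm s}),\qquad\frac\tau{60}+6\quad(2{\rm p},\ |m|=1),\qquad-\frac\tau{30}-12\quad(2{\rm p},\ m=0).
$$
We call $a$ and $b$ the first two levels. Their multiplicities are $d_a=1$ and $d_b=2$. They cross at $\tau=40$, and the third level lies below them. Counting the 1s state, there are $N_0=2$ states below $a$ and $b$.

For $n=4$ and $\tau=241920\,\kappa$, the blocks of $T(\tau)/12$ are as follows, those with $m\ne0$ occurring twice:
$$
\renewcommand{\arraystretch}{1.3}
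\begin{array}{c|c|c}
|m|&\text{even in }x_3&\text{odd in }x_3\\\hline
0&\begin{pmatrix}420\kappa&-20\\-20&-12\kappa-12\end{pmatrix}&\begin{pmatrix}-84\kappa-20&-12\\-12&-4\kappa-8\end{pmatrix}\\\hline
1&\begin{pmatrix}42\kappa+10&-4\sqrt6\\-4\sqrt6&-3\kappa-6\end{pmatrix}&-6\kappa-6\\\hline
2&12\kappa+12&0\\\hline
3&5\kappa+10&
\end{array}
$$
Let $a$ be the lower even level and $b$ the odd level with $|m|=1$, so that $d_a=d_b=2$. The even block with $|m|=1$, minus $b$, has positive trace and determinant $48(3\kappa-2)(\kappa+1)$. Hence $a-b$ changes sign at $\kappa=2/3$, where $a=b=-10$. At this point the other levels with $m\ne0$ are $40$, $20$, $0$ and $40/3$. The two blocks with $m=0$, plus $10$, have determinants $-3300$ and $-100$, so that each has one eigenvalue strictly on either side of $-10$. Counting the $14$ states with $n\le3$, there are $N_0=16$ states below $a$ and $b$.

In both cases, we obtain an interval $[\tau_-,\tau_+]$ with the following property.
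\begin{quote}
(C) The levels $a$ and $b$ carry inequivalent irreducible representations of the symmetry group, of dimensions $d_a\le d_b$. Throughout the interval, they are separated from the $N_0$ lower states and from the rest of the spectrum. Moreover, $a<b$ at $\tau_-$ and $a>b$ at $\tau_+$.
\end{quote}
We fix $s$ small enough for (C) to persist for the compression of $-(c_s+c_{s'})$. By Hardy's inequality, $c_s+c_{s'}$ is bounded from $H^1$ to $L^2$, uniformly in $\tau$. First-order perturbation theory in each symmetry class then shows that $-\frac12\Delta+V_\tau$ satisfies (C), with $a,b<0$, for all small $\lambda>0$. We fix a small rational $\lambda$.

\medskip\noindent{\bf Step 2:} the rHF ground states.

\medskip\noindent
Let $N=N_0+d_a$, that is $N=3$ or $N=18$. Let $\zeta$ be a large integer such that $\lambda\zeta$ is an integer. We place a nucleus of charge $\zeta$ at the origin, and nuclei of charge $\lambda\zeta$ at $\pm se/\zeta$ and $\pm s'e/\zeta$. After a dilation and a division by $\zeta^2$, the rHF functional becomes
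$$
\tr\big((-\tfrac12\Delta+V_\tau)\gamma\big)+\frac1{2\zeta}\|\rho_\gamma\|_\cC^2 .
$$
Its minimizers have kinetic energies bounded uniformly in $\tau$ and $\zeta$. Their common density $\rho_\tau$ is therefore bounded in $L^1\cap L^3$ and in $\cC$. By uniqueness, it is invariant under the symmetry group. Identity (\ref{eq:convex}) gives
$$
\zeta^{-1}\|\rho_\tau-\rho_{\tau'}\|_\cC^2\le\int_{\R^3}(V_\tau-V_{\tau'})(\rho_{\tau'}-\rho_\tau).
$$
As $\tau\mapsto V_\tau$ is continuous in $L^2+L^\infty$, the map $\tau\mapsto\rho_\tau\in\cC$ is continuous.

For $\zeta$ large, the mean-field Hamiltonian $-\frac12\Delta+V_\tau+\zeta^{-1}\vc(\rho_\tau)$ still satisfies (C), with $a,b<0$. Let $P^0_\tau$, $P^a_\tau$ and $P^b_\tau$ be the projectors on its $N_0$ lower states and on the two levels. They are continuous in $\tau$, as are $a$ and $b$. Averaging a ground state over the group, we obtain a ground state of the form
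$$
\gamma_\tau=P^0_\tau+(1-\nu(\tau))P^a_\tau+\nu(\tau)\frac{d_a}{d_b}P^b_\tau,\qquad0\le\nu(\tau)\le1 .
$$

The density of $P_\tau^b$ vanishes on the axis if $n=2$, and on the plane $x_3=0$ if $n=4$. The density of $P_\tau^a$ does not vanish identically on this set, provided $\lambda$ and $1/\zeta$ were chosen small enough. Indeed, the normalized eigenfunctions of the level $a$ are then close in $H^2\subset L^\infty$ to normalized elements of $\cH_n$ with the same symmetry, and none of these vanishes identically on the set. Hence $\nu(\tau)$ is determined by $\rho_\tau$ and is continuous in $\tau$.

By the Aufbau principle, $\nu(\tau_-)=0$, $\nu(\tau_+)=1$, and $a=b$ whenever $0<\nu<1$. Let
$$
\tau_*=\sup\{\tau\;|\;\nu=0\text{ on }[\tau_-,\tau]\}.
$$
Then $\nu(\tau_*)=0$, and $\tau_*$ is a limit of points where $0<\nu<1$. Thus $a=b$ at $\tau_*$.

\medskip\noindent{\bf Step 3:} proof of statements 1, 2 and 3.

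\medskip\noindent
Let $n=2$. Condition (\ref{LI}) holds whenever $N_{\rm p}\le3$. At $\tau_+$, the Fermi level is $b$, with $N_{\rm p}=2$ and occupation numbers $1/2$. This gives statement~1. At $\tau_*$, we have $N_{\rm p}=3$ and the unique ground state is a projector. This gives statement~2.

Let $n=4$, and let $\tau$ be such that $a=b$. The Fermi level has an orthonormal basis
$$
\psi_1=f\cos\omega,\qquad\psi_2=f\sin\omega,\qquad\psi_3=g\cos\omega,\qquad\psi_4=g\sin\omega,
$$
where $f$ and $g$ do not depend on $\omega$, $f$ is even in $x_3$ and $g$ is odd. The function $fg$ is odd, and is non-zero by unique continuation. The even functions $f^2$ and $g^2$ are not proportional, by Step~2. Hence $f^2$, $fg$ and $g^2$ are linearly independent, and the only linear relation between the products $\psi_i\psi_j$ is $\psi_1\psi_4=\psi_2\psi_3$. In other words,
$$
\cN=\R K,\qquad K=\begin{pmatrix}0&J\\J^T&0\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
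$$
Choose $\tau$ such that $\nu(\tau)=1/2$. Then $\frac12P+tK\in\cF_0$ for all $|t|\le\frac12$, which gives statement~3.

\medskip\noindent{\bf Step 4:} proof of statement 4.

\medskip\noindent
We take $n=4$ and $\tau=\tau_*$, and we undo the dilation. The projector $X_0$ on ${\rm Span}(\psi_1,\psi_2)$ belongs to $\cF_0$ and is orthogonal to $\cN$. The linear form $X\mapsto\tr(X_0X)$ is therefore bounded by a multiple of $\|\rho_X\|_\cC$ on $\cS$. Since $\tr X^2\le\tr X=2$ on $\cF$, we get
\begin{equation}\label{eq:quartic}
|X-X_0|^2\le2\,\tr\big(X_0(X_0-X)\big)\le C\|\sigma_X\|\qquad\text{for all }X\in\cF .
\end{equation}
In particular $\cF_0=\{X_0\}$. The ground state is thus unique and is a projector, and (\ref{FO}) fails.

By Lemma~\ref{lem:osc}, there is $v\in\cC'$ such that $PvP=0$ and $b_K(v)\ne0$. Changing the sign of $K$ if necessary, we assume that $b_K(v)>0$. We set
$$
W=(1+\cL_{X_0})v,\qquad\cM_X=\cL_X-\cL_{X_0},\qquad w_X=\sigma_X-\beta\cM_Xv .
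$$
Then $\beta W+\sigma_X=\beta(1+\cL_X)v+w_X$. For $X\in\cF$ we also have $\langle\sigma_X,v\rangle=0$ and $\langle v,\cM_Xv\rangle=2b_{X-X_0}(v)$. Proposition~\ref{prop:cubic} therefore reads
$$
\cE(\beta W)=\cE(0)+\beta\int_{\R^3}\rho_0W+\frac{\beta^2}2\big(\langle v,W\rangle-\|W\|^2\big)+R(\beta)+O(\beta^3),
$$
where
$$
R(\beta)=\min_{X\in\cF}\Big\{-\beta^2b_{X-X_0}(v)+\frac12\big\langle w_X,(1+\cL_X)^{-1}w_X\big\rangle\Big\}.
$$

To bound $R$ from below, let $d=|X-X_0|$, which is bounded on $\cF$. By (\ref{eq:quartic}), $\|w_X\|^2\ge cd^4-C\beta^2d^2$ with $c>0$. As the operators $\cL_X$ are uniformly bounded,
$$
R(\beta)\ge\min_{d\ge0}\big(c'd^4-C'\beta^2d\big)=-C''\beta^{8/3}.
$$
To bound $R$ from above, we use the rank-two projectors
$$
X(\alpha)=X_0+\sin\alpha\cos\alpha\;K+\sin^2\alpha\;(P-2X_0)\in\cF .
$$
Since $\rho_K=0$, we have $\sigma_{X(\alpha)}=O(\alpha^2)$, while $\cM_{X(\alpha)}=O(\alpha)$. Hence, for small $\alpha$,
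$$
R(\beta)\le-\beta^2\alpha\,b_K(v)+C(\beta^2\alpha^2+\alpha^4).
$$
Taking $\alpha=\delta\beta^{2/3}$ with a small fixed $\delta>0$, we obtain $R(\beta)\le-c''\beta^{8/3}$ for small $\beta$, with $c''>0$.

By Theorem~\ref{th:general}, $\cE(\beta W)$ is a convergent series in $\beta^{1/q}$. The two bounds show that its first non-zero term beyond order $2$ has exponent $8/3$ and a negative coefficient. This is (\ref{eq:83}).

\subsection{Proof of Proposition~\ref{prop:singular}}

Let $\gamma_0$ be a ground state for $W=0$. As $H_0$ has fewer than $N$ negative eigenvalues, \cite[Theorem~1]{CM14} shows that $\gamma_0$ is the sum of the negative spectral projector of $H_0$ and of a non-zero operator $0\le\delta_0\le1$ with range in ${\rm Ker}\,H_0$. Let $\phi$ be a normalized eigenfunction of $\delta_0$ with eigenvalue $\mu>0$. For $0<\beta<\mu$, set
$$
W=\vc(\phi^2),\qquad\gamma'=\gamma_0-\beta|\phi\rangle\langle\phi| .
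$$
The mean-field Hamiltonian of $\gamma'$ in the potential $\beta W$ is $H_0$, and $\tr(H_0(\gamma-\gamma'))\ge0$ for all $\gamma\in\cK_N$. Moreover, $\rho_\gamma\ne\rho_{\gamma'}$ since $\tr\gamma'=N-\beta$. By (\ref{eq:convex}), $E(\gamma,\beta W)>E(\gamma',\beta W)$ for all $\gamma\in\cK_N$.

Let $0\le\chi\le1$ be a smooth function supported in the unit ball and equal to $1$ near the origin. Let $\psi\in C_{\rm c}^\infty(\R^3)$ be normalized in $L^2$ and supported outside this ball. Set $\chi_R=\chi(\cdot/R)$, $\psi_R=R^{-3/2}\psi(\cdot/R)$ and
$$
\gamma_R=\chi_R\gamma'\chi_R+\big(N-\tr(\chi_R\gamma'\chi_R)\big)|\psi_R\rangle\langle\psi_R| .
$$
For large $R$, $\gamma_R\in\cK_N$. As $R\to\infty$, $\chi_R\gamma'\chi_R\to\gamma'$ in $\gS_{1,1}$, while $\|\nabla\psi_R\|_{L^2}$, $\|\psi_R^2\|_\cC$ and $\int V\psi_R^2$ tend to $0$. Hence $E(\gamma_R,\beta W)\to E(\gamma',\beta W)$. The infimum in (\ref{eq:min}) is thus equal to $E(\gamma',\beta W)$, and it is not attained.

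\end{document}
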